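\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\newcommand{\U}{\mathrm{U}^{\text{\th}}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\def\Notind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\mathchardef
\nn=12854\hss$#1\nn$\kern1.4\wd0\hss}\hbox to
0pt{\hss$#1\mid$\hss}\lower.9\ht0 \hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
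\def\nind{\mathop{\mathpalette\Notind{}}}

\title{Weight and domination in rosy theories by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Onshuus and Usvyatsov that, in a rosy theory, a type of rudimentarily finite \th-weight has finite \th-weight and is \th-equidominant with a finite free product of types of \th-weight 1. We also shorten the passage from strong dependence to finite \th-weight, and derive the decompositions into \th-regular and \th-minimal types.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The weight of a type counts how many independent tuples can each fork with one of its realizations. Two questions arise at once. If there is no infinite family of such tuples, is there a bound on the size of the finite ones? And can the type then be replaced, up to domination, by finitely many independent pieces of weight 1? Onshuus and Usvyatsov \cite[Theorem 2.21]{OU} answered both positively for \th-forking in rosy theories. They deduced that all types in a strongly dependent rosy theory have finite \th-weight, and refined the decomposition for ranked types. Our purpose is to give a simpler proof of their theorem and of these consequences.

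The theorem goes back to Hyttinen \cite{Hy} for stable theories (see also \cite[Chapter 1, Proposition 4.3.10]{Pi}), and the version for simple theories is in \cite[Section 5.2]{Wa} and \cite[Theorem 4.4.10]{Ki}. According to \cite{OU}, the proof there is based on Wagner's, as is an unpublished proof of the finiteness statement by Adler.

Given a tuple $a$, one looks for independent tuples $b_0,\dots,b_{n-1}$ of weight 1, each forking with $a$. If no further tuple can be added to such a family, then the family trivially dominates $a$. The delicate point is to make $a$ dominate the family. In \cite{OU} this is built into the construction. One works with ``nice'' witnesses, for which $a$ dominates $ab_0\dots b_{n-1}$. One lemma carries domination across the addition of a new tuple, and another restores niceness after each addition by a transfinite enlargement of the base.

We show that none of this is needed, because the missing domination is automatic. If $b$ dominates $a$ but $a$ does not dominate $b$, then any witness for the weight of $a$ yields a witness for the weight of $b$ with one more member (Lemma \ref{counting}). Since $a$ and $b_0\dots b_{n-1}$ both have weight $n$, we are done. This count replaces Lemmas 2.13, 2.14 and 2.19 and Observation 2.20 of \cite{OU}, together with the notion of a nice witness.

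The count is the analogue of a familiar fact from Goldie's theory of uniform dimension \cite{Go}: a submodule of full finite dimension is essential. It may well have been noticed before for forking, although we do not know of its use in proving the decomposition theorem. Two classical ingredients remain, the subadditivity of weight and Hyttinen's method for finding a tuple of weight 1. We prove both.

\medskip

The paper is organized as follows. The rest of this section collects the properties of \th-forking that we use. In Subsection \ref{sec:strong} we show that types in a strong rosy theory have rudimentarily finite weight. There an array of independent conjugates takes the place of the mutually indiscernible \th-Morley sequences and the Erd\H{o}s--Rado arguments of \cite{OU}. The whole proof of the main result, Theorem \ref{main}, occupies Subsections \ref{sec:basic} and \ref{sec:main}, and uses only Fact \ref{calculus} and Observation \ref{easy}. Section \ref{sec:rank} treats ranked types. We do not discuss the separate results of \cite[Section 4]{OU} on forking in dependent theories.

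\subsection{Notations and assumptions}

Throughout, $T=T^{eq}$ is a complete rosy theory and we work in its monster model. Lower case letters are finite tuples and capital letters are small sets. A finite set of tuples is also regarded as a single tuple. The only independence relation we consider is \th-independence, so we write $\ind$ for it and drop the prefix \th\ from ``forking'', ``weight'', ``domination'', ``regular'' and ``minimal''.

\subsection{\th-forking}

A formula $\varphi(x,c)$ \emph{strongly divides} over $D$ if $c\notin\acl(D)$ and, for some $k$, the formulas $\varphi(x,c')$ with $c'\equiv_Dc$ are $k$-inconsistent. A formula \emph{forks} over $B$ if it implies a finite disjunction of formulas, each of which strongly divides over some superset of $B$. We write $X\ind_BY$ if no formula in $\tp(X/BY)$ forks over $B$.

\begin{fact}[\cite{On}; see also \cite{Ad2,EO}]\label{calculus}
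The relation $\ind$ is invariant, symmetric and of finite character, and it satisfies the following.
\begin{itemize}
\item Transitivity: $X\ind_BYZ$ if and only if $X\ind_BY$ and $X\ind_{BY}Z$.
\item Extension: for all $X,Y,B$ there is $X'\equiv_BX$ with $X'\ind_BY$.
\item Local character: there is no increasing sequence $\langle B_\alpha:\alpha<|T|^+\rangle$ with $c\nind_{B_\alpha}B_{\alpha+1}$ for all $\alpha$.
\item Anti-reflexivity: $c\in\acl(B)$ if and only if $c\ind_Bc$, if and only if $c\ind_BY$ for all $Y$.
\end{itemize}
\end{fact}

To \emph{move $X$ over $B$ away from $Y$} is to replace $X$ by an $X'$ given by extension. A family is \emph{$B$-independent} if each member is independent over $B$ from the union of the others. The first three items below will be used without mention.

\begin{observation}\label{easy}
Let $B\subseteq C$.
\begin{enumerate}
\item If $a\ind_BC$ and $a\nind_Bb$, then $a\nind_Cb$.
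\item If $YZ\ind_BC$, then $Y\ind_BZ$ if and only if $Y\ind_CZ$.
\item A disjoint union $I\cup J$ is $B$-independent if and only if $I$ and $J$ are $B$-independent and $I\ind_BJ$. In that case $J$ is $BI$-independent.
\item If $X\ind_{B_\alpha}Y$ for all members $B_\alpha$ of a nonempty chain, then $X$ and $Y$ are independent over $\bigcup_\alpha B_\alpha$.
\end{enumerate}
\end{observation}

\begin{proof}
Items (1)--(3) are immediate from transitivity, symmetry and finite character. For (4), a formula over $Y\cup\bigcup_\alpha B_\alpha$ has its parameters in some $YB_\alpha$. If it forks over the union, then by definition it forks over $B_\alpha$.
\end{proof}

The next lemma unwinds the definition of forking (compare \cite[Observation 1.4]{OU}).

\begin{lemma}\label{sd}
Suppose $a\nind_Bb$, and let $X$ be any set. Then there are $D\supseteq B$ and a formula $\varphi(x,c)$, satisfied by $a$ and strongly dividing over $D$, such that $Dc\ind_{Bb}X$. In particular $c\in\acl(Da)\setminus\acl(D)$.
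\end{lemma}

\begin{proof}
Some formula in $\tp(a/Bb)$ implies $\bigvee_{l<m}\varphi_l(x,c_l)$, where $\varphi_l(x,c_l)$ strongly divides over $D_l\supseteq B$. Move all the $D_lc_l$ together over $Bb$ away from $X$. The implication persists, so $a$ satisfies one of the disjuncts. The last assertion holds because $a$ satisfies $\varphi(x,c')$ for only finitely many $c'\equiv_Dc$.
\end{proof}

\subsection{Strong theories and dp-minimality}

Let $p(x)$ be a partial type over $A$. Consider formulas $\varphi_i(x,y_i)$ for $i<\kappa$ and an array $\langle c_{i,j}:i<\kappa,\ j<\omega\rangle$ whose rows are mutually indiscernible over $A$.
\begin{itemize}
\item They form a \emph{dividing pattern} of depth $\kappa$ for $p$ if every path $\{\varphi_i(x,c_{i,\eta(i)}):i<\kappa\}$, $\eta\in\omega^\kappa$, is consistent with $p$, and every row $\{\varphi_i(x,c_{i,j}):j<\omega\}$ is $k_i$-inconsistent with $p$ for some $k_i<\omega$.
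\item They form a \emph{randomness pattern} for $p$ if for every $\eta\in\omega^\kappa$ some realization of $p$ satisfies $\varphi_i(x,c_{i,j})$ exactly when $j=\eta(i)$.
\end{itemize}
The theory is \emph{strong} \cite{Ad1} if no finitary type has a dividing pattern of depth $\omega$. It is \emph{strongly dependent} (\emph{dp-minimal}) if $x=x$, with $x$ a single variable, has no randomness pattern of depth $\omega$ (of depth 2). Shelah \cite{Sh} showed that in a strongly dependent theory no finitary type has a randomness pattern of depth $\omega$. The following is known \cite{Ad1,OU2}.

\begin{observation}\label{random}
Every dividing pattern is a randomness pattern. Hence strongly dependent theories are strong.
\end{observation}

\begin{proof}
Given $\eta$, realize $p$ together with the path $i\mapsto\eta(i)+k_i$. The realization satisfies fewer than $k_i$ formulas of row $i$. So we can thin out each row until the chosen entry is in position $\eta(i)$ and is the only one satisfied. By mutual indiscernibility, the thinned array has the same type over $A$ as the original.
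\end{proof}

\section{\th-weight and \th-domination in rosy structures}

The notions are those of \cite{OU}, with the realization of the type kept fixed.

\begin{definition}\leavevmode
\begin{itemize}
\item A \emph{witness for $a$ over $A$} is a pair $(B,I)$ such that $A\subseteq B$, $a\ind_AB$, $I$ is a $B$-independent set of tuples, and $a\nind_Bb$ for every $b\in I$. Its \emph{members} are the elements of $I$, and its \emph{size} is $|I|$.
\item The \emph{weight} $\wt(a/A)$ of $\tp(a/A)$ is the supremum of the sizes of the finite witnesses. The weight is \emph{rudimentarily finite} if there is no infinite witness.
\item We say that $b$ \emph{dominates} $a$ over $B$, and write $a\lhd_Bb$, if $b\ind_Bd$ implies $a\ind_Bd$ for every $d$. By finite character, the same then holds for sets in place of $d$. We write $a\bowtie_Bb$ if $a\lhd_Bb$ and $b\lhd_Ba$.
\item Two types are \emph{equidominant} if they have non-forking extensions to some set $B$ with realizations $a\bowtie_Bb$.
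\end{itemize}
\end{definition}

A tuple that forks with something over $B$ is not algebraic over $B$. So when we add an independent tuple to a witness, it is always a new member.

\subsection{Rudimentarily finite weight in strong theories}\label{sec:strong}

Strong dividing is exhibited by any infinite set of conjugates. We therefore need no indiscernibility while building a dividing pattern, and can add it at the end.

\begin{proposition}\label{pattern}
If $a$ has a witness of size $\kappa\le\omega$ over $A$, then $p=\tp(a/A)$ has a dividing pattern of depth $\kappa$.
\end{proposition}

\begin{proof}
Let $(B,\{b_i:i<\kappa\})$ be the witness. Apply Lemma \ref{sd} to each $b_i$ in turn, obtaining $D_i$ and $\varphi_i(x,c_i)$, where $X$ consists of all the $b_j$ and everything chosen so far. By transitivity, attaching $D_ic_i$ to $b_i$ keeps the family $B$-independent. Hence, with $D=\bigcup_iD_i$, we have $c_i\ind_{D_i}Dc_{\ne i}$. So the $c_i$ are $D$-independent and not algebraic over $D$.

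Start with the array whose $i$-th row has the single entry $c_i$. We add entries one at a time, keeping the set of all entries $D$-independent. To lengthen row $i$, let $Y$ be the union of the other rows, and add a tuple $c'\equiv_{DY}c_i$ which is independent from row $i$ over $DY$. Since $c_i\ind_DY$, the tuple $c'$ is independent over $D$ from all previous entries, and in particular differs from them. Moreover, replacing $c_i$ by $c'$ in a path does not change the type of the path over $D$.

Lengthen every row infinitely often. All paths of the resulting array have the type of $\langle c_i:i<\kappa\rangle$ over $D$. As $a$ satisfies every $\varphi_i(x,c_i)$, all paths are consistent with $p$. Row $i$ consists of distinct conjugates of $c_i$ over $D_i$, so it is $k_i$-inconsistent for some $k_i$. These two properties are expressed by formulas over $A$ and pass to subarrays. By the product Ramsey theorem and compactness, they hold for some array whose rows are mutually indiscernible over $A$.
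\end{proof}

Together with Observation \ref{random}, this gives the following.

\begin{theorem}\label{strong}
If $T$ is strong, in particular if it is strongly dependent, then every finitary type has rudimentarily finite weight. If $T$ is dp-minimal, then every nonalgebraic 1-type has weight 1.\qed
\end{theorem}

\subsection{Basic properties and the count}\label{sec:basic}

The first lemma is standard (see \cite[Section 5.2]{Wa}).

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item If $A\subseteq B$ and $a\ind_AB$, then $\wt(a/A)=\wt(a/B)$.
\item If $b\ind_Bc$, then $\wt(bc/B)\le\wt(b/B)+\wt(c/B)$.
\item If $\wt(b/B)=1$ and $a\nind_Bb$, then $b\lhd_Ba$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A witness over $B$ is a witness over $A$. Given a witness $(C,J)$ over $A$, move $CJ$ over $Aa$ away from $B$. Then $aCJ\ind_AB$, so $(BC,J)$ is a witness over $B$.

(2) Let $(C,J)$ be a finite witness for $bc$ over $B$, and let $J_0\subseteq J$ be maximal with $b\ind_CJ_0$. Then $(CJ_0,J\setminus J_0)$ is a witness for $b$ over $B$. Also $(Cb,J_0)$ is a witness for $c$ over $B$. Indeed, $c\ind_BCb$, the set $J_0$ is $Cb$-independent, and each $d\in J_0$ satisfies $d\ind_Cb$ and $d\nind_Cbc$, hence $d\nind_{Cb}c$.

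(3) If $a\ind_Bd$ and $b\nind_Bd$, then $(B,\{a,d\})$ is a witness of size 2 for $b$.
\end{proof}

The inequality in the next lemma is also standard. What we need is the case of equality.

\begin{lemma}[Counting Lemma]\label{counting}
Suppose $a\lhd_Bb$. Then $\wt(a/B)\le\wt(b/B)$. If the two weights are finite and equal, then $a\bowtie_Bb$.
\end{lemma}

\begin{proof}
Let $(C,J)$ be a finite witness for $a$ over $B$, and let $d$ be a tuple, possibly empty, with $a\ind_Bd$. Move $CJ$ over $Ba$ away from $bd$. By transitivity,
\[
abd\ind_BC\qquad\text{and}\qquad aCJ\ind_Bd.
\]
If $b\ind_Ce$ for some $e\in J$, then $b\ind_BCe$, so $a\ind_BCe$ by domination, which is false. Thus $(C,J)$ is a witness for $b$, and the inequality follows.

If $a$ does not dominate $b$ over $B$, we may take $d$ with $b\nind_Bd$. Then $b\nind_Cd$ and $J\ind_Cd$, so $(C,J\cup\{d\})$ is a witness for $b$. Hence $\wt(a/B)+1\le\wt(b/B)$ if $\wt(a/B)$ is finite.
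\end{proof}

\subsection{Finiteness and decomposition}\label{sec:main}

Fix a type $p=\tp(a/A)$ of rudimentarily finite weight. Unless we say otherwise, witnesses are for $a$ over $A$. A witness $(C,J)$ \emph{extends} $(B,I)$ if $B\subseteq C$ and $I\subseteq J$, and does so \emph{properly} if $I\ne J$. A witness is \emph{maximal} if it has no proper extension.

\begin{observation}\label{chain}
The union of a chain of witnesses is a witness. Hence there is no infinite sequence of successive proper extensions.
\end{observation}

\begin{proof}
Let $(B,I)$ be the union. We have $a\ind_AB$ by finite character, so every member of $I$ still forks with $a$ over $B$. Each finite subset of $I$ is $B$-independent by Observation \ref{easy}(4), and hence so is $I$. An infinite sequence of proper extensions would thus give an infinite witness.
\end{proof}

The idea of the following lemma is Hyttinen's \cite{Hy}; compare \cite[Lemmas 2.16 and 2.17]{OU}.

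\begin{lemma}\label{one}
A witness $(B,I)$ which is not maximal has a proper extension $(C,I\cup\{c\})$ with $\wt(c/C)=1$.
\end{lemma}

\begin{proof}
By Observation \ref{chain}, some non-maximal extension of $(B,I)$ has only maximal proper extensions. Adding one member $c$ to it, we get a witness $(C,J\cup\{c\})$, with $B\subseteq C$, $I\subseteq J$ and $c\notin J$, such that:
\begin{itemize}
\item[(a)] no witness over a base $D\supseteq C$ consists of $J$ and two further members.
\end{itemize}
Enlarging $C$, which preserves (a), we may also assume:
\begin{itemize}
\item[(b)] if $D\supseteq C$ and $(D,J\cup\{c\})$ is a witness, then $c\ind_CD$.
\end{itemize}
Indeed, otherwise we could keep enlarging $C$ for $|T|^+$ steps, taking unions at limit stages, contrary to local character.

We claim that $\wt(c/C)=1$. The weight is at least 1 because $c\nind_Ca$. Suppose $(D,\{d,e\})$ is a witness of size 2 for $c$ over $C$. Move $Dde$ over $Cc$ away from $aJ$. Since $c\ind_CD$ and $c\ind_CJ$, transitivity gives
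\[
acJ\ind_CD\qquad\text{and}\qquad J\ind_CDcde.
\]
So $(D,J)$ is a witness and $J\cup\{d,e\}$ is $D$-independent. By (a), one of $d,e$ is independent from $a$ over $D$, say $d$. Then $a\ind_ADd$. Also $J\ind_CDcd$, so $J\cup\{c\}$ is $Dd$-independent. Thus $(Dd,J\cup\{c\})$ is a witness. But $c\nind_Dd$, contradicting (b).
\end{proof}

Call a witness $(B,I)$ \emph{uniform} if $\wt(b/B)=1$ for every $b\in I$. The members of a uniform witness keep weight 1 in any extension $(C,J)$: we have $a\ind_BC$, so $b\ind_BC$ by Lemma \ref{basic}(3), and Lemma \ref{basic}(1) applies.

\begin{theorem}\label{main}
Let $p=\tp(a/A)$ have rudimentarily finite weight. Then $n=\wt(p)$ is finite, and there is a witness $(B,\{b_0,\dots,b_{n-1}\})$ such that $\wt(b_i/B)=1$ for all $i$ and
\[
a\bowtie_Bb_0\dots b_{n-1}.
\]
So $p$ is equidominant with a free product of $n$ types of weight 1.

Moreover, every uniform witness extends to one that is both uniform and maximal, and every such witness $(B,I)$ satisfies $|I|=n$ and $a\bowtie_BI$.
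\end{theorem}

\begin{proof}
Start with any uniform witness, for example $(A,\emptyset)$, and apply Lemma \ref{one} for as long as possible. The witness stays uniform, and by Observation \ref{chain} we stop at a maximal one.

Now let $(B,I)$ be uniform and maximal; $I$ is finite by hypothesis. Then $a\lhd_BI$, since a tuple $d$ with $I\ind_Bd$ and $a\nind_Bd$ could be added to $I$. By Lemmas \ref{counting} and \ref{basic},
\[
|I|\le\wt(a/A)=\wt(a/B)\le\wt(I/B)\le\sum_{b\in I}\wt(b/B)=|I|.
\]
So equality holds throughout, and Lemma \ref{counting} gives $a\bowtie_BI$.
\end{proof}

\begin{corollary}
In a strong rosy theory, and in particular in a strongly dependent rosy theory, every finitary type has finite weight and is equidominant with a finite free product of types of weight 1.
\end{corollary}

\begin{proof}
Combine Theorems \ref{strong} and \ref{main}.
\end{proof}

\begin{remark}
A nice witness, that is, a uniform one with $aI\lhd_Ba$, can be obtained afterwards if it is wanted. Take a maximal uniform witness $(B,I)$. By local character there is $C\supseteq B$ with $a\ind_BC$ and $aI\lhd_Ca$. Since $I\lhd_Ba$, we have $I\ind_BC$, so $(C,I)$ is a nice witness. Hence a witness that is maximal among the nice ones is maximal, and Theorem \ref{main} also yields \cite[Corollary 2.22]{OU}.
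\end{remark}

\section{Super-rosy types and types of finite rank}\label{sec:rank}

Recall that $\U$ is the foundation rank of forking. If $C\subseteq D$, then $\U(c/D)\le\U(c/C)$, and when $\U(c/C)$ is an ordinal, equality holds exactly if $c\ind_CD$ (see \cite{On}). A type is \emph{minimal} if it has rank 1. A type over $C$ is \emph{regular} if, for every $D\supseteq C$, any realization of a non-forking extension to $D$ is independent over $D$ from any realization of a forking extension to $D$. Both properties pass to non-forking extensions.

We now recover \cite[Theorem 3.5 and Corollary 3.8]{OU}. The choice of a type of least rank below is the usual way of finding regular types, and the last paragraph of the proof follows \cite[Proposition 3.6]{OU}.

\begin{lemma}\label{regular}
Suppose $\wt(b/B)=1$, $b\nind_Ba$, and $\U(a/B)$ is an ordinal. Then there are $C\supseteq B$ and $c$ such that $b\ind_BC$, $b\nind_Cc$, and $\tp(c/C)$ is regular of weight 1. If $\U(a/B)$ is finite, $\tp(c/C)$ can be taken to be minimal.
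\end{lemma}

\begin{proof}
Among the pairs $(C,c)$ with $C\supseteq B$, $b\ind_BC$ and $b\nind_Cc$, choose one with $\alpha=\U(c/C)$ least. As $(B,a)$ is such a pair, $1\le\alpha\le\U(a/B)$. If $b\ind_Cd$, then $(Cd,c)$ is also such a pair, so $c\ind_Cd$ by the choice of $\alpha$. Thus $c\lhd_Cb$, and $\wt(c/C)=1$ by Lemmas \ref{basic}(1) and \ref{counting}. Next we show:
\begin{equation}\tag{$*$}
\text{if $D\supseteq C$, $c\ind_CD$ and $\U(d/D)<\alpha$, then $c\ind_Dd$.}
\end{equation}
Move $Dd$ over $Cc$ away from $b$. Then $b\ind_BD$, so $b\ind_Dd$ by the choice of $\alpha$. Hence $b\ind_CDd$, and $c\ind_CDd$ by domination. This proves $(*)$, which implies that $\tp(c/C)$ is regular.

Suppose $\alpha$ is finite, and choose $e$ with $\U(c/Ce)=\alpha-1$. Lemma \ref{sd} gives $D\supseteq C$ and $d\in\acl(Dc)\setminus\acl(D)$ with $Dd\ind_{Ce}c$. Then $c\nind_Dd$, so
\[
\alpha\ge\U(c/D)>\U(c/Dd)\ge\U(c/Dde)=\alpha-1.
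\]
Hence $c\ind_CD$ and $\U(c/Dd)=\alpha-1$. Let $E\supseteq D$ satisfy $d\nind_DE$, and move $E$ over $Dd$ away from $c$. As $d\in\acl(Dc)$, we have $c\nind_DE$, so $\U(c/E)\le\alpha-1=\U(c/Ed)$. Thus $c\ind_Ed$, which forces $d\in\acl(E)$. So every forking extension of $\tp(d/D)$ is algebraic, and $\U(d/D)=1$. Since $c\nind_Dd$, $(*)$ gives $\alpha=1$.
\end{proof}

\begin{theorem}
If $p=\tp(a/A)$ has ordinal $\U$-rank, then $p$ has finite weight, and the types $\tp(b_i/B)$ in Theorem \ref{main} can be chosen regular. If $\U(p)$ is finite, they can be chosen minimal.
\end{theorem}

\begin{proof}
An infinite witness $(B,\{b_i:i<\omega\})$ would give $a\nind_{Bb_{<i}}b_i$ for all $i$, and so an infinite descending sequence of ordinals. Therefore Theorem \ref{main} applies; let $n=\wt(p)$.

Let $(B,I\cup\{b\})$ be a uniform witness of size $n$, with $b\notin I$. Take $C,c$ as in Lemma \ref{regular}, and move $Cc$ over $Bb$ away from $aI$. Then $abI\ind_BC$ and $I\ind_Cc$. Also $b\lhd_Ca$ by Lemma \ref{basic}, so $a\nind_Cc$. Hence $(C,I\cup\{c\})$ is a uniform witness of size $n$, in which the types of the members of $I$ have been replaced by non-forking extensions.

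Do this for each of the $n$ members in turn. The final witness has size $\wt(p)$ and so is maximal. By Theorem \ref{main}, its members together dominate $a$ and are dominated by $a$.
\end{proof}

\end{document}
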